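\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{opques}[thm]{Open Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HD}{\mathcal D}
\newcommand{\HE}{\mathcal E}
\newcommand{\HF}{\mathcal F}
\newcommand{\HG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\HJ}{\mathcal J}
\newcommand{\HP}{\mathcal P}
\newcommand{\HS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[]{On the homeomorphisms that preserve $Q_\alpha(\R^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

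\begin{abstract}
We determine all homeomorphisms $\varphi$ of $\R^n$ for which the composition operator
$$
C_\varphi:Q_\alpha(\R^n)\longrightarrow Q_\alpha(\R^n),\qquad 0<\alpha<\min\{1,n/2\},
$$
is bounded. They are the quasisymmetric maps whose Jacobian satisfies the $A_\infty$ condition with Lebesgue measure replaced by the Hausdorff content of dimension $n-2\alpha$. No regularity of $\varphi$ is assumed. This gives a necessary and sufficient condition in the composition problem that originates with Ess\'en, Janson, Peng and Xiao. We also characterize the quasiconformal maps that send $Q_\alpha$ to $Q_\beta$, find the sharp range of exponents for planar $K$-quasiconformal maps, and remove the regularity hypothesis from Reimann's theorem on $\BMO$. The proofs pass through a dyadic capacity gauge.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

The \emph{aim} of this paper is to identify the homeomorphisms $\varphi$ of $\R^n$ onto itself for which
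$$
C_\varphi:Q_\alpha(\R^n)\longrightarrow Q_\alpha(\R^n),\qquad C_\varphi u:=u\circ\varphi,
$$
is bounded. We start from a method that Hu, Luo, Xiao and Zhou \cite{HLXZ}, continuing work of Hu and Zhou, used for the holomorphic $Q_K$-spaces on the disc. They view a $Q$-norm as a packing condition on a dyadic sequence, and realize each such sequence by a sum of atoms with random signs. An operator norm then becomes a supremum over packing sequences, called a dyadic capacity gauge. We bring this idea to $\R^n$ and then evaluate the gauge in geometric terms. As consequences, we
\begin{enumerate}
\item[$\bullet$] show that the exponents $\alpha$ admissible for a given map form an interval, which is not determined by the dimension of the set where the Jacobian degenerates (Corollary~\ref{c1});
\item[$\bullet$] find all $\alpha,\beta$ such that every planar $K$-quasiconformal map sends $Q_\alpha$ to $Q_\beta$ (Corollary~\ref{c2}).
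\end{enumerate}

We first fix the notation. Throughout,
$$
n\ge1,\qquad 0<\alpha,\beta<\min\{1,n/2\},\qquad s:=n-2\alpha,\qquad t:=n-2\beta.
$$
Cubes are half-open, with sides parallel to the axes. A cube $I$ has side length $\ell(I)$, measure $|I|$ and concentric dilates $aI$, and $u_I$ is the mean of $u$ over $I$. The space $Q_\alpha=Q_\alpha(\R^n)$ of \cite{EJPX} is given by
$$
\left\{
\begin{aligned}
&\HE_\alpha(u,I):=\int_I\int_I\frac{|u(x)-u(y)|^2}{|x-y|^{n+2\alpha}}\,dx\,dy,\\
&\|u\|_{Q_\alpha}^2:=\sup_I\ \ell(I)^{-s}\HE_\alpha(u,I)<\infty.
\end{aligned}
\right.
$$
The seminorm is invariant under translations and dilations. Moreover $Q_\alpha\subseteq\BMO$, because
\begin{equation}\label{osc}
o(u,I):=\frac1{|I|^2}\int_I\int_I|u(x)-u(y)|^2\,dx\,dy\lesssim\ell(I)^{-s}\HE_\alpha(u,I).
\end{equation}
We call $C_\varphi:Q_\alpha\to Q_\beta$ \emph{bounded} if $\|u\circ\varphi\|_{Q_\beta}\le A\|u\|_{Q_\alpha}$ for some $A$ and all Borel functions $u\in Q_\alpha$.

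A homeomorphism $\varphi$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
$$
\frac{|\varphi(x)-\varphi(y)|}{|\varphi(x)-\varphi(z)|}\le\eta\left(\frac{|x-y|}{|x-z|}\right),\qquad x\ne z.
$$
For $n\ge2$ this holds exactly when $\varphi$ is \emph{$K$-quasiconformal} for some $K$, that is, $\varphi\in W^{1,n}_{\rm loc}$ and $|D\varphi|^n\le K|\det D\varphi|$ a.e. For $n=1$ it holds exactly when adjacent intervals of equal length have images of comparable length. See \cite{He,Va}.

Reimann \cite{Re} proved that quasiconformal maps preserve $\BMO(\R^n)$ for $n\ge2$. Jones \cite{Jo} proved that an increasing homeomorphism of the line preserves $\BMO$ if and only if it is the primitive of an $A_\infty$ weight. In 2000, Ess\'en, Janson, Peng and Xiao \cite[Problem~8.4]{EJPX} asked whether quasiconformal maps also preserve $Q_\alpha$. Koskela, Xiao, Zhang and Zhou \cite{KXZZ} showed that some do not. They also gave a sufficient condition: the Jacobian is an $A_1$ weight away from a closed set whose self-similar Minkowski dimension, a dimension of Assouad type, is less than $n-2\alpha$. In the other direction, Xiao and Zhou \cite{XZ} showed that boundedness forces quasiconformality when $n=2$ and $1/2<\alpha<1$, and obtained a partial converse for $0<\alpha<1/2$. These results leave the following question.

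\begin{opques}\label{oq}
Exactly which homeomorphisms of $\R^n$ induce a bounded composition operator on $Q_\alpha$? Must they be quasiconformal when $n\ge2$?
\end{opques}

Our answer uses the Hausdorff content and the lower volume derivative,
$$
\HH^s_\infty(E):=\inf\Big\{\sum_i(\diam U_i)^s:E\subseteq\bigcup_iU_i\Big\},
\qquad
\HJ_\varphi(x):=\liminf_{\rho\to0^+}\frac{|\varphi(B(x,\rho))|}{|B(x,\rho)|}.
$$
For quasiconformal $\varphi$, the function $\HJ_\varphi$ is an everywhere defined representative of $|\det D\varphi|$. Here is the main result.

\begin{thm}\label{t1}
Let $\varphi$ be a homeomorphism of $\R^n$. The following are equivalent.
\begin{itemize}
\item[(i)] $C_\varphi:Q_\alpha\to Q_\alpha$ is bounded.
\item[(ii)] $\varphi$ is quasisymmetric, and there are $C,\gamma>0$ such that
\begin{equation}\label{main}
\HH^{n-2\alpha}_\infty\left(\left\{x\in I:\HJ_\varphi(x)<\lambda\frac{|\varphi(I)|}{|I|}\right\}\right)\le C\lambda^\gamma\,\ell(I)^{n-2\alpha}
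\end{equation}
for every cube $I$ and every $\lambda>0$.
\end{itemize}
\end{thm}

For $\alpha=0$, condition \eqref{main} is a standard form of the $A_\infty$ condition. Theorem~\ref{t1} is therefore the $Q_\alpha$ counterpart of the theorems of Reimann and Jones.

The link between (i) and (ii) is a gauge. Let $\HD$ be the standard dyadic cubes of $\R^n$ and put $r(I):=\diam\varphi(I)$. For a nonnegative sequence $d=\{d_I\}_{I\in\HD}$, set
$$
\|d\|_t:=\sup_{J\in\HD}\sum_{I\subseteq J}d_I\left(\frac{\ell(I)}{\ell(J)}\right)^t,
\qquad
\|d\|_{s,\varphi}:=\sup_{J\in\HD}\sum_{I\subseteq J}d_I\left(\frac{r(I)}{r(J)}\right)^s.
$$
The \emph{capacity gauge} of $\varphi$ is
$$
[\varphi]_{s,t}:=\sup\big\{\|d\|_t:d_I\ge0,\ \|d\|_{s,\varphi}\le1\big\}.
$$
By monotone convergence, finitely supported sequences give the same supremum.

\begin{thm}\label{t2}
Let $\varphi$ be a quasisymmetric homeomorphism of $\R^n$ such that $\varphi^{-1}$ preserves Lebesgue null sets, which is automatic for $n\ge2$. The following are equivalent.
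\begin{itemize}
\item[(i)] $C_\varphi:Q_\alpha\to Q_\beta$ is bounded.
\item[(ii)] $[\varphi]_{s,t}<\infty$.
\item[(iii)] There are $C>0$ and $0<\gamma\le1$ such that
\begin{equation}\label{content}
\frac{\HH^t_\infty(E)}{\ell(I)^t}\le C\left(\frac{\HH^s_\infty(\varphi(E))}{r(I)^s}\right)^\gamma
\end{equation}
for every cube $I$ and every set $E\subseteq\overline I$.
\item[(iv)] Condition {\rm(iii)} holds for compact sets $E$.
\end{itemize}
Moreover, $\|C_\varphi\|^2\simeq[\varphi]_{s,t}$, with constants depending only on $n,\alpha,\beta,\eta$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item The equivalence of (i) and (ii) in Theorem~\ref{t2} follows the scheme of \cite[Theorem~1.1]{HLXZ}. Testing with random signs goes back to Luecking \cite{Lu}. Lemmas~\ref{recon} and~\ref{synth} are variants of the dyadic and wavelet descriptions of $Q_\alpha$ in \cite{EJPX}. The transport of discrete oscillations by a quasisymmetric map is familiar from \cite{BP,KXZZ}.
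\item Two further steps lead to Theorem~\ref{t1}. A random selection of cubes turns the gauge into a condition on sets (Lemma~\ref{sample}). A second random test function, combined with a sparse array of small cubes, proves quasiconformality in the whole range of $\alpha$ (Lemma~\ref{twoset}).
\end{enumerate}
\end{rem}

The second step has an analogue at the endpoint $\BMO$. Reimann's converse theorem \cite{Re} assumes that the map is absolutely continuous on lines and differentiable a.e. Astala \cite{As83} dispensed with these assumptions by requiring a uniform bound on subdomains. Gotoh \cite{Go} described the maps preserving $\BMO$ by a density condition on pairs of sets, to which our condition \eqref{two} below is related. We are not aware of an earlier proof of the following global statement.

\begin{thm}\label{t3}
Let $n\ge2$ and let $\varphi$ be a homeomorphism of $\R^n$. If $C_\varphi$ is bounded on $\BMO(\R^n)$, then $\varphi$ is quasiconformal.
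\end{thm}

We turn to two applications. Both use the inequality
\begin{equation}\label{mono}
\ell(I)^{-b}\HH^b_\infty(E)\lesssim\ell(I)^{-a}\HH^a_\infty(E),\qquad E\subseteq\overline I,\quad 0<a\le b\le n,
\end{equation}
which holds because the covering sets may be taken inside $\overline I$.

\subsection{Application I: The admissible exponents of a given map}

\begin{cor}\label{c1}
\begin{itemize}
\item[(i)] If a homeomorphism induces a bounded operator on $Q_\alpha$, then it does so on $Q_\beta$ for every $0<\beta<\alpha$.
\item[(ii)] Let $n\ge2$ and $0<\alpha_0<1$. There is a quasiconformal map $\varphi$ such that $\{\HJ_\varphi=0\}$ is a discrete set of Assouad dimension $n$, and $C_\varphi$ is bounded on $Q_\alpha$ if and only if $\alpha\le\alpha_0$.
\end{itemize}
\end{cor}

In particular, the sufficient condition of \cite{KXZZ} is not necessary.

\begin{proof}
Part (i) follows from Theorem~\ref{t1} and \eqref{mono}. For (ii), let
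$$
\begin{cases}
s_0:=n-2\alpha_0,\qquad R_k:=4\cdot2^{kn/s_0};\\
F_k:=10R_ke_1+2^{-k}R_k\{0,\dots,2^k-1\}^n,\qquad F:=\bigcup_{k\ge1}F_k.
\end{cases}
$$
The set $F$ is $4$-separated. It contains arbitrarily large pieces of lattices, so its Assouad dimension is $n$. A cube of side $\ell\ge1$ contains $O(\min\{\ell,R_k\}^{s_0})$ points of $F_k$ and meets at most one $F_k$ with $R_k>\ell$. Hence it contains $O(\ell^{s_0})$ points of $F$.

Put $\varphi(x):=z+|x-z|(x-z)$ on $B(z,1)$ for $z\in F$, and $\varphi(x):=x$ elsewhere. This map is quasiconformal, and
$$
\HJ_\varphi(x)\simeq\min\{1,\dist(x,F)\}^n,\qquad
\frac{|\varphi(I)|}{|I|}\simeq\min\{1,\ell(I)+\dist(I,F)\}^n.
$$
Let $\lambda$ be small. If $\ell(I)\le1$, the set in \eqref{main} is covered by $O(1)$ balls of radius $C\lambda^{1/n}\ell(I)$. If $\ell(I)>1$, it is covered by $O(\ell(I)^{s_0})$ balls of radius $C\lambda^{1/n}$. So \eqref{main} holds for $\alpha\le\alpha_0$.

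Now let $s<s_0$, and let $I$ be a cube of side $2R_k$ containing the unit balls centered on $F_k$. The set in \eqref{main} contains $\bigcup_{z\in F_k}B(z,\tau)$, where $\tau=c\lambda^{1/n}$. Normalized Lebesgue measure $\nu$ on this union satisfies, for $\rho\le R_k$,
$$
\nu(B(x,\rho))\lesssim R_k^{-s_0}(\rho/\tau)^s+(\rho/R_k)^n\lesssim(\rho/R_k)^s
$$
as soon as $R_k^{s-s_0}\le\tau^s$. For such $k$ the set has $s$-dimensional content $\gtrsim R_k^s$, with a constant independent of $\lambda$. Thus \eqref{main} fails.
\end{proof}

\subsection{Application II: Sharp exponents for planar quasiconformal maps}

For $0<a<2$ and $K\ge1$, write $a_K:=2Ka/(2+(K-1)a)$. We use two known results. Lacey, Sawyer and Uriarte-Tuero \cite{LSU} (see also \cite{ACTUV}) proved that if $g$ is a $K$-quasiconformal map of the plane and $Z$ is a compact subset of a disc $B$, then
\begin{equation}\label{lsu}
\frac{\HH^{a_K}_\infty(g(Z))}{(\diam g(B))^{a_K}}\le C(K,a)\left(\frac{\HH^a_\infty(Z)}{(\diam B)^a}\right)^{a_K/(Ka)}.
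\end{equation}
Astala \cite{As94} constructed, for all such $a$ and $K$, a $K$-quasiconformal map that takes a set of Hausdorff dimension $a$ to a set of dimension $a_K$.

\begin{cor}\label{c2}
Let $0<\alpha,\beta<1$ and $K\ge1$. The operator $C_\varphi:Q_\alpha(\R^2)\to Q_\beta(\R^2)$ is bounded for every $K$-quasiconformal map $\varphi$ if and only if
$$
\frac{\beta}{1-\beta}\le\frac1K\cdot\frac{\alpha}{1-\alpha}.
$$
\end{cor}

\begin{proof}
The displayed inequality means that $t\ge s_K$. Suppose that it holds, and let $E\subseteq\overline I$ be compact. Apply \eqref{lsu} with $a=s$, $g=\varphi^{-1}$, $Z=\varphi(E)$, and a disc $B\supseteq\varphi(\overline I)$ of diameter comparable to $r(I)$. Quasisymmetry gives $\diam g(B)\simeq\ell(I)$. In view of \eqref{mono}, we obtain condition (iv) of Theorem~\ref{t2}.

If $t<s_K$, choose $a<s$ with $t<a_K$, and let $\varphi$ be the inverse of Astala's map. Then some bounded set $E$ has $\HH^t_\infty(E)>0$ and $\HH^s_\infty(\varphi(E))=0$. So \eqref{content} fails.
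\end{proof}

Section~\ref{s2} contains the proof of Theorem~\ref{t2}. Theorem~\ref{t1} is proved in Section~\ref{s3}, which deals with quasisymmetry, and Section~\ref{s4}, which deals with \eqref{main}. The endpoint result, Theorem~\ref{t3}, is proved in Section~\ref{s5}.

\section{Proof of Theorem~\ref{t2}}\label{s2}

In this section $\varphi$ is quasisymmetric, and constants may depend on $n,\alpha,\beta,\eta$. The hypothesis on null sets is used only in Subsection~\ref{ss21}. We need two standard facts, valid for both $g=\varphi$ and $g=\varphi^{-1}$; see \cite[Chapters~10 and~11]{He}.
\begin{enumerate}
\item[(Q1)] If $U,V$ are intersecting bounded sets and $\diam U\lesssim\diam V$, then $\diam g(U)\lesssim\diam g(V)$.
\item[(Q2)] For every cube $I$, the set $g(I)$ contains a ball of radius comparable to $\diam g(I)$. In particular, $|\varphi(I)|\simeq r(I)^n$.
\end{enumerate}
For each $I\in\HD$ we may therefore fix $I^*\in\HD$ with
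$$
3I^*\subseteq\varphi(\tfrac12I),\qquad\ell(I^*)\simeq r(I).
$$
The subset $\varphi^{-1}(I^*)$ of $I$ has diameter comparable to $\ell(I)$ and measure comparable to $|I|$. It follows that the map $I\mapsto I^*$ has bounded multiplicity.

The closure of any cube $I$ is covered by $O(1)$ dyadic cubes $J$ with $\ell(J)\simeq\ell(I)$ and $r(J)\simeq r(I)$. Hence it is enough to verify \eqref{content} for subsets of dyadic cubes, and \eqref{main} for dyadic cubes. We write $\HD_k:=\{I\in\HD:\ell(I)=2^{-k}\}$.

\subsection{Proof of Theorem~\ref{t2}: Sufficiency of the gauge condition}\label{ss21}

Call $I'\in\HD$ \emph{adjacent} to $I\in\HD$ if it is a child of $I$, or if $\ell(I')=\ell(I)$ and $I'\subseteq3I$.

\begin{lem}\label{recon}
Let $\{a_I\}_{I\in\HD}$ be numbers with $|a_I-a_{I'}|^2\le d_I$ whenever $I'$ is adjacent to $I$. If $v_k:=\sum_{I\in\HD_k}a_I\one_I$ converges a.e.\ to $v$ as $k\to\infty$, then $\|v\|_{Q_\beta}^2\lesssim\|d\|_t$.
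\end{lem}

\begin{proof}
Fix a cube $J$, with $2^{-k_0-1}<\ell(J)\le2^{-k_0}$, and put
$$
b_k^2:=2^{-kt}\sum_{I\in\HD_k,\ I\cap J\ne\emptyset}d_I.
$$
Then $\sum_{k\ge k_0}b_k^2\lesssim\|d\|_t\ell(J)^t$. Also $\|v_{k+1}-v_k\|_{L^2(J)}\le2^{-k\beta}b_k$, so
$$
e_j:=2^{j\beta}\|v-v_j\|_{L^2(J)}\le\sum_{k\ge j}2^{-(k-j)\beta}b_k.
$$
If $x\in I\in\HD_j$ and $2^{-j-1}<|x-y|_\infty\le2^{-j}$, then
$$
|v(x)-v(y)|\le|v(x)-v_j(x)|+d_I^{1/2}+|v_j(y)-v(y)|.
$$
Such pairs contribute $O(e_j^2+b_j^2)$ to $\HE_\beta(v,J)$. Summing over $j\ge k_0$ and using Young's inequality, we get $\HE_\beta(v,J)\lesssim\sum_{k\ge k_0}b_k^2$.
\end{proof}

Assume (ii) and let $u\in Q_\alpha$. Put $a_I:=u_{I^*}$. By (Q1), there is a constant $m\ge1$ such that $(I')^*\subseteq mI^*$ and $\ell((I')^*)\simeq\ell(I^*)$ whenever $I'$ is adjacent to $I$. Thus
$$
|a_I-a_{I'}|^2\le d_I:=C\,o(u,mI^*).
$$
Fix $J\in\HD$. The cubes $mI^*$ with $I\subseteq J$ all lie in one cube $P$ with $\ell(P)\simeq r(J)$. Since $I\mapsto I^*$ has bounded multiplicity and
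$$
\sum_{T\in\HD}\ell(T)^{s-2n}\one_{mT}(x)\one_{mT}(y)\lesssim|x-y|^{s-2n}=|x-y|^{-n-2\alpha},
$$
we obtain
$$
\sum_{I\subseteq J}d_I\,r(I)^s\lesssim\HE_\alpha(u,P)\lesssim r(J)^s\|u\|_{Q_\alpha}^2.
$$
So $\|d\|_{s,\varphi}\lesssim\|u\|^2_{Q_\alpha}$. Furthermore, $v_k(x)\to u(\varphi(x))$ whenever $\varphi(x)$ is a Lebesgue point of $u$. By the hypothesis on null sets, this is the case for a.e.\ $x$. Lemma~\ref{recon} now gives
$$
\|u\circ\varphi\|_{Q_\beta}^2\lesssim\|d\|_t\lesssim[\varphi]_{s,t}\|u\|_{Q_\alpha}^2.
$$

\subsection{Proof of Theorem~\ref{t2}: Necessity of the gauge condition}\label{ss22}

For $T\in\HD$, fix a function $\psi_T$ with $\one_T\le\psi_T\le\one_{3T}$ and Lipschitz constant $O(1/\ell(T))$. These bumps take the place of the projected Whitney atoms of \cite{HLXZ}.

\begin{lem}\label{synth}
For every finitely supported sequence $\{c_T\}_{T\in\HD}$,
$$
\Big\|\sum_Tc_T\psi_T\Big\|_{Q_\alpha}^2\lesssim\big\|\{|c_T|^2\}\big\|_s.
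$$
\end{lem}

\begin{proof}
Normalize the right side to be $1$, so that $|c_T|\le1$, and fix a cube $J$. The terms with $\ell(T)>\ell(J)$ add up to a function with Lipschitz constant $O(1/\ell(J))$. Since $\alpha<1$, its energy on $J$ is $O(\ell(J)^s)$.

For $2^{-k}\le\ell(J)$, let $u_k:=\sum c_T\psi_T$ and $b_k^2:=2^{-ks}\sum|c_T|^2$, where both sums run over the $T\in\HD_k$ with $3T\cap J\ne\emptyset$. Then $\sum_kb_k^2\lesssim\ell(J)^s$. Bounded overlap within one generation gives
$$
\|u_k(\cdot+h)-u_k\|_{L^2(\R^n)}\lesssim\min\{1,2^k|h|\}\,2^{-k\alpha}b_k.
$$
We split the energy according to $|x-y|\simeq2^{-j}$ and apply Young's inequality:
$$
\HE_\alpha\Big(\sum_ku_k,J\Big)\lesssim\sum_{j\in\mathbb Z}\Big(\sum_k\min\big\{2^{-\alpha(k-j)},2^{-(1-\alpha)(j-k)}\big\}b_k\Big)^2\lesssim\ell(J)^s.
$$
This proves the lemma.
\end{proof}

Assume (i), with constant $A$. Let $d$ be finitely supported with $\|d\|_{s,\varphi}\le1$, let $\{\varepsilon_I\}$ be independent random signs, and set
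$$
u_\varepsilon:=\sum_I\varepsilon_Id_I^{1/2}\psi_{I^*}.
$$
Fix $T\in\HD$. If $I^*\subseteq T$, then $I$ meets $\varphi^{-1}(T)$, and $\ell(I)\lesssim\diam\varphi^{-1}(T)$ by (Q1). All such $I$ therefore lie in $O(1)$ dyadic cubes $L$ with $r(L)\lesssim\ell(T)$. Consequently,
$$
\sum_{I:\,I^*\subseteq T}d_I\,\ell(I^*)^s\lesssim\ell(T)^s.
$$
By bounded multiplicity and Lemma~\ref{synth}, $\|u_\varepsilon\|_{Q_\alpha}\lesssim1$ for every choice of signs.

The function $\psi_{I^*}\circ\varphi$ equals $1$ on $\varphi^{-1}(I^*)$ and $0$ on $I\setminus\frac12I$. Both sets have measure comparable to $|I|$, so $\HE_\beta(\psi_{I^*}\circ\varphi,I)\gtrsim\ell(I)^t$. Averaging over the signs, we find for every $J\in\HD$ that
$$
A^2\ell(J)^t\gtrsim\E\,\HE_\beta(u_\varepsilon\circ\varphi,J)
=\sum_Id_I\,\HE_\beta(\psi_{I^*}\circ\varphi,J)\gtrsim\sum_{I\subseteq J}d_I\,\ell(I)^t.
$$
Hence $[\varphi]_{s,t}\lesssim A^2$.

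\subsection{Proof of Theorem~\ref{t2}: The gauge and Hausdorff content}\label{ss23}

It remains to show that (ii), (iii) and (iv) are equivalent. We need three lemmas.

\medskip
\noindent$\bullet$ The first one pulls coverings back to dyadic cubes.

\begin{lem}\label{cover}
Let $E\subseteq J\in\HD$ and $\sigma>\HH^s_\infty(\varphi(E))$. Then $E$ is covered by a family $\HF$ of disjoint dyadic subcubes of $J$ with $\sum_{I\in\HF}r(I)^s\lesssim\sigma$.
\end{lem}

\begin{proof}
Cover $\varphi(E)$ by sets $U_i$ of positive diameter with $\sum_i(\diam U_i)^s<\sigma$. Cover each $\varphi^{-1}(U_i)$ by $O(1)$ dyadic cubes that meet it and have side comparable to its diameter. By (Q1), these cubes satisfy $r(I)\lesssim\diam U_i$. Intersect them with $J$ and keep the maximal ones.
\end{proof}

\noindent$\bullet$ The second one surrounds a small set by many layers of cubes that together satisfy a packing condition. By (Q1), there is $\Lambda>1$ such that $r(\widehat I)^s\le\Lambda r(I)^s$ for every $I\in\HD$ with parent $\widehat I$.

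\begin{lem}\label{stop}
Let $\HF$ be a family of disjoint dyadic cubes with $S:=\sum_{I\in\HF}r(I)^s<\infty$. There are families $\HG_1,\HG_2,\dots$, each consisting of disjoint dyadic cubes, such that:
\begin{itemize}
\item[(a)] every cube of $\HF\cup\HG_1\cup\dots\cup\HG_k$ lies in a cube of $\HG_k$;
\item[(b)] every $L\in\HG_k$ contains a cube of $\HF$, and $r(L)^s<\Lambda^kS$;
\item[(c)] no cube belongs to two of the $\HG_k$, and the indicator sequence $d$ of $\bigcup_k\HG_k$ satisfies $\|d\|_{s,\varphi}\lesssim1$.
\end{itemize}
\end{lem}

\begin{proof}
Put
$$
\theta(L):=r(L)^{-s}\sum_{I\in\HF,\ I\subseteq L}r(I)^s.
$$
This quantity equals $1$ on $\HF$ and tends to $0$ along the ancestors of any cube. Let $\HG_k$ consist of the maximal dyadic cubes with $\theta(L)>\Lambda^{-k}$. Then (a) and (b) hold. For $L\in\HG_k$ we have
$$
\Lambda^{-k}<\theta(L)\le\Lambda\theta(\widehat L)\le\Lambda^{1-k},
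$$
so $L$ determines $k$. If $J\in\HD$ strictly contains a cube of $\HG_k$, then $\Lambda^k\theta(J)\le1$ and
$$
\sum_{L\in\HG_k,\ L\subseteq J}r(L)^s\le\Lambda^k\theta(J)\,r(J)^s.
$$
Summing this geometric series over all such $k$, and allowing for the term $L=J$, proves (c).
\end{proof}

\noindent$\bullet$ The third one passes from sets to sequences. The random selection in its proof is the systematic sampling of Madow \cite{Mad}.

\begin{lem}\label{sample}
Assume {\rm(iv)}. If $p$ is a nonnegative sequence with $\|p\|_t\le1$, then for every $J\in\HD$,
$$
\sum_{I\subseteq J}p_I\left(\frac{\ell(I)}{\ell(J)}\right)^t\lesssim\left(\sum_{I\subseteq J}p_I\left(\frac{r(I)}{r(J)}\right)^s\right)^\gamma.
$$
\end{lem}

\begin{proof}
We may assume that $p$ is supported on finitely many subcubes of $J$. Note that $p_I\le1$. For each generation, list the subcubes of $J$ so that those inside any given dyadic cube are consecutive. In that order, assign to them consecutive half-open intervals of $\R$ of lengths $p_I$.

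Let $\xi$ be uniformly distributed in $[0,1)$, and let $\HS$ be the family of cubes whose interval meets $\xi+\mathbb Z$. Then $I\in\HS$ with probability $p_I$. In one generation, the number of selected cubes inside a given $L\in\HD$ exceeds the corresponding sum of the $p_I$ by at most $1$. Hence, for every $\xi$,
\begin{equation}\label{pack}
\sum_{I\in\HS,\ I\subseteq L}\ell(I)^t\le\sum_{I\subseteq L}p_I\ell(I)^t+\sum_{j\ge0}\big(2^{-j}\ell(L)\big)^t\lesssim\ell(L)^t.
\end{equation}

Let $E:=\bigcup_{I\in\HS}\overline I$, and let $\nu$ have density $\sum\ell(I)^{t-n}\one_I$, summed over the maximal cubes of $\HS$. By \eqref{pack} and $t<n$, we have $\nu(L)\lesssim\ell(L)^t$ for all $L\in\HD$. Using \eqref{pack} once more in each maximal cube,
$$
\sum_{I\in\HS}\ell(I)^t\lesssim\nu(E)\lesssim\HH^t_\infty(E).
$$
The set $E$ is compact and $\HH^s_\infty(\varphi(E))\le\sum_{I\in\HS}r(I)^s$. Thus (iv) yields
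$$
\sum_{I\in\HS}\left(\frac{\ell(I)}{\ell(J)}\right)^t\lesssim\left(\sum_{I\in\HS}\left(\frac{r(I)}{r(J)}\right)^s\right)^\gamma.
$$
Take expectations and apply Jensen's inequality.
\end{proof}

We can now finish the proof of Theorem~\ref{t2}. Clearly (iii) implies (iv).

\smallskip
\noindent\emph{{\rm(iv)} implies {\rm(ii)}.} Let $d\ne0$ be finitely supported with $\|d\|_{s,\varphi}\le1$, and put $M:=\|d\|_t<\infty$. Apply Lemma~\ref{sample} to $p=d/M$ and take the supremum over $J$. This gives $1\lesssim M^{-\gamma}$, so $M$ is bounded independently of $d$.

\smallskip
\noindent\emph{{\rm(ii)} implies {\rm(iii)}.} Let $\emptyset\ne E\subseteq J\in\HD$, take $\HF$ from Lemma~\ref{cover}, and write $\sum_{I\in\HF}r(I)^s=\delta\,r(J)^s$. It suffices to prove that $\HH^t_\infty(E)\lesssim\delta^\gamma\ell(J)^t$ for a fixed $\gamma\in(0,1]$. Let $N$ be the largest integer with $\Lambda^N\delta\le1$. We may assume that $N\ge1$, since otherwise $\delta>1/\Lambda$.

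Apply Lemma~\ref{stop}. By (b), every cube $L$ of $\HG_1,\dots,\HG_N$ meets $J$ and has $r(L)<r(J)$, so it lies in $J$. By (c) and (ii), the indicator sequence of $\bigcup_k\HG_k$ satisfies $\|d\|_t\le C_0$ for a constant $C_0\ge2$. Put
$$
S_k:=\sum_{j\le k}\sum_{L\in\HG_j}\ell(L)^t.
$$
Using the bound $\|d\|_t\le C_0$ in $J$, and then in each cube of $\HG_k$, we obtain
$$
S_N\le C_0\ell(J)^t,\qquad S_k\le C_0(S_k-S_{k-1})\quad(2\le k\le N).
$$
Since $\HG_1$ covers $E$, it follows that
$$
\HH^t_\infty(E)\lesssim S_1\le C_0(1-1/C_0)^{N-1}\ell(J)^t\lesssim\delta^\gamma\ell(J)^t,
$$
where $\gamma$ depends only on $C_0$ and $\Lambda$. This completes the proof. \qed

\section{Proof of Theorem~\ref{t1}: Quasisymmetry}\label{s3}

In this section $\varphi$ is an arbitrary homeomorphism of $\R^n$, and $C_\varphi$ is bounded on $Q_\alpha$ with constant $A$. We prove that $\varphi$ is quasisymmetric. Only compactly supported Lipschitz test functions are used. Again there are three lemmas.

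\medskip
\noindent$\bullet$ The first is a logarithmic cutoff, modeled on the $\BMO$ constructions of Garnett and Jones \cite{GJ}.

\begin{lem}\label{cutoff}
Let $U$ be a finite union of balls $B_i$ with $\sum_i(\diam B_i)^s\le R^s$, and let $N\ge1$ be an integer. There is a compactly supported Lipschitz function $u\ge0$ such that
$$
\begin{cases}
\|u\|_{Q_\alpha}\le C;\\
u\ge N\ \text{on }U;\\
u(y)=0\ \text{whenever }\dist(y,U)\ge C2^NR,
\end{cases}
$$
where $C$ depends only on $n$ and $\alpha$.
\end{lem}

\begin{proof}
Cover each $B_i$ by $O(1)$ dyadic cubes of comparable size that meet it, and let $\HF$ consist of the maximal cubes among these. Apply Lemma~\ref{stop} to the identity map, with $\Lambda=2^s$, and put
$$
u:=\sum_{k=1}^N\sum_{L\in\HG_k}\psi_L.
$$
The norm bound follows from (c) and Lemma~\ref{synth}, and the lower bound from (a). By (b), the sum is finite, and each cube in it meets $U$ and has side $O(2^NR)$.
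\end{proof}

\noindent$\bullet$ The second is the main estimate. It bounds distances in the image of a cube by the volume of that image. The array of small cubes in its proof has the critical density known from homogenization in perforated domains \cite{CM}.

\begin{lem}\label{twoset}
For every $0<\kappa<1$ there is $C=C(n,\alpha,A,\kappa)$ such that
\begin{equation}\label{two}
\dist\big(\varphi(E_1),\varphi(E_2)\big)\le C\,|\varphi(\overline J)|^{1/n}
\end{equation}
whenever $J$ is a cube and $E_1,E_2\subseteq J$ are Borel sets of measure at least $\kappa|J|$.
\end{lem}

\begin{proof}
Composing $\varphi$ with translations and dilations does not change $A$. So we may assume that $J=[0,1)^n$ and $|\varphi(\overline J)|=1$. Implicit constants in this proof depend only on $n$ and $\alpha$.

\smallskip
\noindent\emph{Step 1: Most small cubes have essentially small images.}
The set $\varphi(\overline J)$ is compact. Hence there is a power of two $\rho\le1$ such that the family $\mathcal T$ of dyadic cubes of side $\rho$ meeting it has total measure at most $2$. For $L\in\HD$,
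$$
\sum_{T\in\mathcal T,\ T\subseteq L}\left(\frac{\rho}{\ell(L)}\right)^s\le\frac{\min\{\ell(L)^n,2\}}{\rho^n}\left(\frac\rho{\ell(L)}\right)^s\le2\rho^{-2\alpha}.
$$
By Lemma~\ref{synth}, the function $w_\varepsilon:=\sum_{T\in\mathcal T}\varepsilon_T\psi_T$ satisfies $\|w_\varepsilon\|^2_{Q_\alpha}\lesssim\rho^{-2\alpha}$ for all signs $\varepsilon_T$.

Put $\rho':=3\sqrt n\,\rho$. If $x\in J$ and $|\varphi(x)-\varphi(y)|>\rho'$, then the cube $T\in\mathcal T$ containing $\varphi(x)$ has $\psi_T(\varphi(x))=1$ and $\psi_T(\varphi(y))=0$. For independent random signs we thus have $\E|w_\varepsilon(\varphi(x))-w_\varepsilon(\varphi(y))|^2\ge1$. Therefore
\begin{equation}\label{level}
\int_J\int_J\frac{\one_{\{|\varphi(x)-\varphi(y)|>\rho'\}}}{|x-y|^{n+2\alpha}}\,dy\,dx\le\E\,\HE_\alpha(w_\varepsilon\circ\varphi,J)\lesssim A^2\rho^{-2\alpha}.
\end{equation}

Let $M\ge1$ be a power of two, put $h:=\rho/M$, and let $I(x)$ be the dyadic cube of side $h$ containing $x$. Call $x\in J$ \emph{good} if $\varphi$ maps at least half of $I(x)$, in measure, into $\overline B(\varphi(x),\rho')$. If $x$ is not good, the inner integral in \eqref{level} is $\gtrsim h^{-2\alpha}$. So the points that are not good have measure $O(A^2M^{-2\alpha})$. Fix $M=M(n,\alpha,A,\kappa)$ so that this measure is at most $\kappa/2$.

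\smallskip
\noindent\emph{Step 2: A sparse array of good cubes.}
Let $H$ be the power of two with $h^{s/n}\le H<2h^{s/n}$. Then $h\le H\le1$ and $H^n\simeq h^s$. Let $\HP$ be the family of dyadic cubes of side $H$ that contain a good point of $E_1$, and pick such a point $x_P$ in each $P\in\HP$. Then
$$
\tfrac\kappa2H^{-n}\le\#\HP\le h^{-s}.
$$
The balls $B_P:=\overline B(\varphi(x_P),\rho')$ satisfy
$$
\sum_{P\in\HP}(\diam B_P)^s\lesssim h^{-s}\rho^s=M^s.
$$
Given $N\ge1$, let $u$ be the function that Lemma~\ref{cutoff} associates with these balls, and put $v:=u\circ\varphi$. Then $\HE_\alpha(v,J)\lesssim A^2$. Since $x_P$ is good and $v\ge0$, we also have $v_{I(x_P)}\ge N/2$.

\smallskip
\noindent\emph{Step 3: Conclusion.}
Suppose that $\dist(\varphi(E_1),\varphi(E_2))\ge C_12^NM$, where $C_1=C_1(n,\alpha)$ is large. The balls $B_P$ are centered on $\varphi(E_1)$, so $v=0$ on $E_2$. By \eqref{osc},
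$$
\int_Jv^2\le\kappa^{-1}o(v,J)\lesssim A^2/\kappa.
$$
Next, apply \eqref{osc} to each dyadic cube between $I(x_P)$ and $P$. Since $s>0$,
$$
|v_{I(x_P)}-v_P|\lesssim\sum_{j\ge1}(2^jh)^{-s/2}\HE_\alpha(v,P)^{1/2}\lesssim H^{-n/2}\HE_\alpha(v,P)^{1/2}.
$$
The cubes of $\HP$ are disjoint subcubes of $J$, and so
$$
\kappa N^2\lesssim H^n\sum_{P\in\HP}v_{I(x_P)}^2\lesssim\sum_{P\in\HP}\Big(\HE_\alpha(v,P)+\int_Pv^2\Big)\lesssim A^2/\kappa.
$$
This is false for a sufficiently large $N=N(n,\alpha,A,\kappa)$. With that $N$, \eqref{two} holds with $C=C_12^NM$.
\end{proof}

\noindent$\bullet$ The third shows that \eqref{two} alone implies quasiconformality.

\begin{lem}\label{qc}
Let $n\ge2$. Any homeomorphism $\varphi$ of $\R^n$ that satisfies \eqref{two} for $\kappa=3^{-n}/2$ is quasiconformal.
\end{lem}

\begin{proof}
For $I\in\HD$, let $m_I\in\R^n$ be a vector whose $j$-th coordinate $m_{I,j}$ is a median of $\varphi_j$ on $I$. Let $I,I'\in\HD_k$ with $I'\subseteq3I$. If $m_{I,j}\le m_{I',j}$, apply \eqref{two} in the cube $3I$ to the sets
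$$
\{x\in I:\varphi_j(x)\le m_{I,j}\},\qquad\{x\in I':\varphi_j(x)\ge m_{I',j}\}.
$$
In the opposite case, reverse both inequalities. We obtain
$$
|m_I-m_{I'}|\lesssim|\varphi(\overline{3I})|^{1/n}.
$$
Consider the locally Lipschitz maps
$$
\Phi_k:=\frac{\sum_{I\in\HD_k}m_I\psi_I}{\sum_{I\in\HD_k}\psi_I}.
$$
They converge locally uniformly to $\varphi$, and $|D\Phi_k|^n\lesssim|\varphi(\overline{3I})|/|I|$ a.e.\ on each $I\in\HD_k$. Because $\varphi$ is injective, the sets $\varphi(\overline{3I})$, $I\in\HD_k$, have bounded overlap. Hence $\int_B|D\Phi_k|^n\lesssim|\varphi(2B)|$ for every ball $B$ and all large $k$. As $n>1$, weak compactness gives $\varphi\in W^{1,n}_{\rm loc}$ and
\begin{equation}\label{sob}
\int_B|D\varphi|^n\lesssim|\varphi(2B)|.
\end{equation}
A homeomorphism in $W^{1,n}_{\rm loc}$ is differentiable a.e.; see \cite{HK}. At a point $x$ of differentiability,
$$
\limsup_{\rho\to0^+}\frac{|\varphi(B(x,2\rho))|}{|B(x,\rho)|}\le2^n|\det D\varphi(x)|.
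$$
Dividing \eqref{sob} by $|B|$ and shrinking $B$ to a point, we conclude that $|D\varphi|^n\lesssim|\det D\varphi|$ a.e.
\end{proof}

For $n\ge2$, Lemmas~\ref{twoset} and~\ref{qc} show that $\varphi$ is quasiconformal, and hence quasisymmetric.

For $n=1$, let $I_1,I_2,I_3$ be consecutive intervals of equal length, listed in either direction. Apply Lemma~\ref{cutoff} to $U=\varphi(\overline{I_1})$. If $|\varphi(I_2)|\ge C2^N|\varphi(I_1)|$, then $u\circ\varphi\ge N$ on $I_1$ and $u\circ\varphi=0$ on $I_3$. By \eqref{osc}, this forces $N\lesssim A$. So $|\varphi(I_2)|/|\varphi(I_1)|$ is bounded, and $\varphi$ is quasisymmetric.

\section{Proof of Theorem~\ref{t1}: The Jacobian condition}\label{s4}

By Section~\ref{s3}, we may assume that $\varphi$ is quasisymmetric. We use the results of Section~\ref{s2} with $t=s$, and write
$$
Z(J,\lambda):=\big\{x\in J:\HJ_\varphi(x)<\lambda|\varphi(J)|/|J|\big\}.
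$$

\subsection{Proof of Theorem~\ref{t1}: Sufficiency}

Assume \eqref{main}. The Borel function $\HJ_\varphi$ is a density for the absolutely continuous part of the measure $E\mapsto|\varphi(E)|$. Hence
\begin{equation}\label{ac}
\int_E\HJ_\varphi\le|\varphi(E)|\qquad\text{for all Borel sets }E.
\end{equation}
Letting $\lambda\to0$ in \eqref{main} shows that $\HJ_\varphi>0$ a.e. By \eqref{ac}, $\varphi^{-1}$ preserves null sets. It is therefore enough to verify condition (iii) of Theorem~\ref{t2}.

Let $E\subseteq J\in\HD$ satisfy $\HH^s_\infty(\varphi(E))<\delta\,r(J)^s$, where we may assume that $\delta<1$. By Lemma~\ref{cover}, $E$ is covered by a family $\HF$ of disjoint dyadic subcubes of $J$ with $\sum_{I\in\HF}r(I)^s\lesssim\delta\,r(J)^s$. Put $\tau:=\delta^{1/(2s)}$ and
$$
\HF':=\left\{I\in\HF:\frac{r(I)}{r(J)}<\tau\frac{\ell(I)}{\ell(J)}\right\}.
$$
The remaining cubes satisfy
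$$
\sum_{I\in\HF\setminus\HF'}\ell(I)^s\lesssim\tau^{-s}\delta\,\ell(J)^s=\delta^{1/2}\ell(J)^s.
$$

For $I\in\HF'$, (Q2) gives $|\varphi(I)|/|I|\lesssim\tau^n|\varphi(J)|/|J|$. By \eqref{ac} and Chebyshev's inequality, at least half of $I$ lies in $Z:=Z(J,C\tau^n)$, for a suitable constant $C$. By \eqref{main}, $Z$ is covered by disjoint dyadic cubes $L_i$ with
$$
\sum_i\ell(L_i)^s\lesssim\tau^{n\gamma}\ell(J)^s.
$$
If $I\in\HF'$ is not contained in any $L_i$, then it contains every $L_i$ that it meets. In that case
$$
\sum_{L_i\subseteq I}\ell(L_i)^s\ge\ell(I)^{s-n}\sum_{L_i\subseteq I}|L_i|\ge\tfrac12\ell(I)^s.
$$
So the union of $\HF'$ has content $O(\sum_i\ell(L_i)^s)$. Altogether,
$$
\HH^s_\infty(E)\lesssim\big(\delta^{1/2}+\delta^{n\gamma/(2s)}\big)\ell(J)^s,
$$
which proves \eqref{content}. Hence $C_\varphi$ is bounded on $Q_\alpha$.

\subsection{Proof of Theorem~\ref{t1}: Necessity}

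Assume that $C_\varphi$ is bounded on $Q_\alpha$. Subsections~\ref{ss22} and~\ref{ss23} do not use the hypothesis on null sets. So \eqref{content} holds with $t=s$, and Lemma~\ref{sample} applies.

Fix $J\in\HD$ and $\lambda>0$, and let $Z:=Z(J,\lambda)$. Each $x\in Z$ is the center of arbitrarily small balls $B$ with $|\varphi(B)|/|B|<\lambda|\varphi(J)|/|J|$. Such a ball contains a dyadic cube $I\ni x$ of comparable size, and $I\subseteq J$ once $B$ is small. By (Q2),
\begin{equation}\label{compress}
\frac{r(I)}{r(J)}\le C\lambda^{1/n}\frac{\ell(I)}{\ell(J)}.
\end{equation}
Thus $Z$ is covered by the family $\HF$ of maximal dyadic subcubes of $J$ that satisfy \eqref{compress}.

By Frostman's lemma \cite[Theorem~8.8]{Mat}, the Borel set $Z$ carries a measure $\nu$ such that
$$
\nu(Z)\gtrsim\HH^s_\infty(Z),\qquad\nu(L)\le\ell(L)^s\quad\text{for all }L\in\HD.
$$
Put $p_I:=\nu(I)/\ell(I)^s$ for $I\in\HF$, and $p_I:=0$ otherwise. Then $\|p\|_s\le1$. Lemma~\ref{sample} and \eqref{compress} give
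$$
\frac{\nu(Z)}{\ell(J)^s}=\sum_{I\in\HF}p_I\left(\frac{\ell(I)}{\ell(J)}\right)^s\lesssim\left(\lambda^{s/n}\frac{\nu(Z)}{\ell(J)^s}\right)^\gamma\le\lambda^{s\gamma/n}.
$$
This is \eqref{main} with exponent $s\gamma/n$, and Theorem~\ref{t1} is proved. \qed

\section{Proof of Theorem~\ref{t3}}\label{s5}

Let $A$ be the norm of $C_\varphi$ on $\BMO$. By Lemma~\ref{qc}, it suffices to prove \eqref{two}. Let $E_1,E_2\subseteq J$ have measure at least $\kappa|J|$, and suppose that $R:=\dist(\varphi(E_1),\varphi(E_2))>0$. The bounded open set
$$
F:=\{y\in\varphi(\operatorname{int}J):\dist(y,\varphi(E_1))<R/2\}
$$
contains $\varphi(x)$ for a.e.\ $x\in E_1$, and its distance from $\varphi(E_2)$ is at least $R/2$. Hence the Hardy--Littlewood maximal function $\mathcal M\one_F$ satisfies
$$
\mathcal M\one_F=1\ \text{ on }F,\qquad\mathcal M\one_F\le\tau:=C_n\frac{|\varphi(J)|}{R^n}\ \text{ on }\varphi(E_2).
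$$
If $\tau\ge1$, then \eqref{two} holds. Otherwise put
$$
u:=\log^+\big(\mathcal M\one_F/\tau\big).
$$
By the theorem of Coifman and Rochberg \cite{CR}, the $\BMO$ norm of $\log\mathcal M\one_F$ is bounded by a dimensional constant. The same is then true of its truncation $u$. The function $u\circ\varphi$ equals $\log(1/\tau)$ a.e.\ on $E_1$ and vanishes on $E_2$. Therefore
$$
\kappa\log(1/\tau)\lesssim\|u\circ\varphi\|_{\BMO}\lesssim A.
$$
So $\tau$ is bounded below in terms of $n$, $A$ and $\kappa$. This is \eqref{two}, and the proof is complete. \qed

\end{document}
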